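\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\no}[1]{\par\medskip\noindent{\bf #1}\quad}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1}\quad\itshape}{\par\medskip}

\title{Closed surfaces admit no bendings of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Say that an isometric deformation $f_t$ of a connected surface has \emph{finite rank} if
$$f_t(p)=a_1(t)\varphi_1(p)+\dots+a_N(t)\varphi_N(p)$$
for some vectors $a_k(t)$ and some functions $\varphi_k$ of class $C^1$. We determine all such deformations. In $E^3$ the only nontrivial ones run through the associated family of a minimal surface, and in $S^3$ and $H^3$ there are none. Thus Euler's rigidity conjecture holds within every finite dimensional linear space of $C^1$ maps, in every genus and with no hypothesis on curvature. In fact a closed surface has at most $8^N$ noncongruent isometric immersions in $E^3$ with coordinates in a given $N$--dimensional space. This covers polynomial, trigonometric and $C^1$ spline surfaces of every degree. If creases are allowed, a bending of finite rank of a closed oriented surface preserves the enclosed volume, and for embedded surfaces it is a motion of rigid faces about straight hinges.
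\end{abstract}

\section{Introduction}

The argument is suggested by the bending of the catenoid into the helicoid. That bending has the form $f_t=\operatorname{Re}(e^{it}\Gamma)$, where $\Gamma$ is a holomorphic curve in $\C^3$ with $\Gamma'\cdot\Gamma'=0$. Putting $\e=e^{-it}$ gives
$$2f=\e^{-1}\Gamma+\e\,\overline\Gamma .$$
This formula defines a complex isometric immersion for every $\e\ne0$, and the coefficient of its pole at $\e=0$ is holomorphic.

Now consider the isometric immersions of any surface whose coordinates lie in a fixed finite dimensional space of functions. They are the real solutions of a system of quadratic equations. If the surface bends, the complex solutions contain an algebraic curve, and at an end of this curve $f$ becomes a Laurent series in a parameter $\e$. One may hope that the polar part of the series is again holomorphic. We show that it is, after a complex rotation depending on $\e$. It follows that the weighted mean curvature integrals
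$$\int_\MM \phi\,H\,\mathbf n\,dA ,$$
understood weakly and rotated in the same way, tend to zero at every end. Their squares therefore vanish along the whole curve. So the surface is minimal, and in particular it is not closed. The precise results are collected in 4.4.

Almgren and Rivin \cite{AR} proved that the mean curvature integral is invariant under smooth bendings. They offered this as a tool for the conjecture, going back to Euler, that closed surfaces do not bend, and they compared it with the bellows theorem for polyhedra \cite{Sa,CSW}. Rigidity is known for convex surfaces, for analytic tight surfaces and for some surfaces of revolution; see \cite{ARS} for the history and for recent results. Some hypothesis is needed in general. Polyhedra can bend \cite{Co}, and so can $C^1$ surfaces, by the Nash--Kuiper construction \cite{Ku}. A smooth closed surface can have uncountably many noncongruent tight isometric embeddings \cite{GQRZ}, and a flexible $C^\infty$ sphere has been announced by Hu, as reported in \cite{ARS}.

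The closest earlier work appears to be that of Aminov \cite{Am}. He considered surfaces whose coordinates are trigonometric polynomials in two variables, and proved nonbendability theorems for them under additional hypotheses. A linear relative of our result is the ``membrane locking'' of finite element models of shells \cite{CPSV}. The use of valuations is borrowed from the theory of polyhedra. Connelly, Sabitov and Walz \cite{CSW} prove the bellows theorem with places, and the ends of a complexified motion are studied in \cite{GGLS}. Those arguments rest on there being finitely many face planes. The work here lies in handling a tangent plane that varies, and varies only continuously.

Two points about scope should be made. First, finite rank is a hypothesis on the deformation, and a restrictive one: rolling up a sheet of paper has infinite rank. We do not exclude a bending of a polynomial surface through surfaces that are not polynomial. Second, nothing is assumed about the $\varphi_k$ beyond continuous differentiability. For rigidity this cannot be weakened to Lipschitz continuity, since the motion of a flexible polyhedron has finite rank.

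\section{Terminology and basic facts}

In this section we fix terminology for bendings and for Laurent series whose coefficients are differential forms. We then state the standard results that will be used.

\subsection*{2.1\quad Terminology for surfaces and bendings}

\no{2.1.1} $\MM$ is a connected surface without boundary, not necessarily compact or orientable, and $g$ is a continuous Riemannian metric on it. Immersions are of class $C^1$. We regard $S^3$ and $H^3$ as the usual quadrics in $\R^4$ and $\R^{3,1}$, so that maps into $E^3$, $S^3$ and $H^3$ all have coordinate functions.

\no{2.1.2} A \emph{bending} is a family $f_t$ of isometric immersions, with $t$ in an interval containing $0$, such that $f_t(p)$ is continuous in $t$ for each $p$. It is \emph{trivial} if all the $f_t$ are congruent, that is, differ by isometries of the ambient space. It has \emph{finite rank} if the coordinates of all the $f_t$ lie in one finite dimensional real vector space $V$ of functions. The coordinates then vary continuously in $V$, because evaluations at points span the dual of $V$.

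\no{2.1.3} Each complexified tangent plane contains two conjugate $g$--null lines, and an orientation is a continuous choice of one of them. We write $\overline Y$ for a vector in the chosen line and $Y$ for its conjugate, normalized by $g(Y,\overline Y)=1$. A complex covector has \emph{type} $(1,0)$ if it annihilates $\overline Y$. A nonzero covector $\omega$ of this type annihilates no nonzero real vector, so $\omega\wedge\overline\omega\neq0$.

\no{2.1.4} An immersion into $E^3$ is \emph{minimal} if, in some $C^1$ complex coordinate near each point, it equals $\operatorname{Re}\Gamma$ with $\Gamma$ holomorphic and $\Gamma'\cdot\Gamma'=0$. Its \emph{associates} $\operatorname{Re}(e^{it}\Gamma)$ are defined on the universal cover, where they form a bending of finite rank. By a theorem of Schwarz \cite{Ni}, if two minimal immersions of a simply connected surface induce the same metric, then each is congruent to an associate of the other.

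\no{2.1.5} Suppose $\MM$ is closed, oriented and triangulated. A \emph{creased immersion} is a continuous map $f\colon\MM\to E^3$ whose restriction to each closed face is a $C^1$ immersion. The faces and edges may be curved. Bendings of creased immersions are defined as in 2.1.2, with the metric preserved on each face. The \emph{enclosed volume} is
$$\vol(f)=\frac13\int_\MM f\cdot(df\times df).$$
Here and below, $\theta\times\theta$ denotes the 2--form $(X,X')\mapsto\theta(X)\times\theta(X')$. Let $T$ be the symmetric trilinear form with $T(f,f,f)=\vol(f)$. By Stokes' theorem,
$$T(f',f,f)=\frac13\int_\MM f'\cdot(df\times df).$$

\subsection*{2.2\quad Terminology for Laurent series}

\no{2.2.1} Let $\K=\C((\e))$ and $\OO=\C[[\e]]$. The dot and cross products are extended bilinearly to $\K^3$. The group $SO(3,\K)$ preserves the first and commutes with the second. A \emph{Laurent function} or \emph{Laurent form} on $\MM$ is a formal series
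$$\theta=\sum_{j\ge -j_0}\e^j\theta_j$$
whose coefficients are continuous functions or forms, with $j_0$ independent of the point. Its \emph{polar part} is $[\theta]=\sum_{j<0}\e^j\theta_j$. We call $\theta$ \emph{integral} if $[\theta]=0$. Exterior derivatives are taken coefficientwise, in the sense of distributions. If $h\in SO(3,\K)$ is integral, then so is its inverse, which is its transpose.

\no{2.2.2} A Laurent 1--form $\theta$ with values in $\K^3$ is \emph{admissible} if, for some constant $\kappa\in\C$,
$$\theta\cdot\theta=g,\qquad d\theta=\kappa\,\theta\times\theta .$$
The first equation is an equality of quadratic forms. If $\theta$ is admissible, so is $h\theta$ for every $h\in SO(3,\K)$. Euclidean space will correspond to $\kappa=0$.

\no{2.2.3} An admissible form $\theta$ is of \emph{rigid type} if $h\theta$ is integral for some $h\in SO(3,\K)$. It is of \emph{minimal type}, of order $m\ge1$, if for some $h\in SO(3,\K)$ and some orientation of $\MM$ the form $\Theta=\e^mh\theta$ has the following properties.

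\smallskip
(i)\quad $\Theta$ is integral and $\Theta(\overline Y)\equiv0\pmod{\e^{2m}}$.

(ii)\quad At each point $p$ the image of $\Theta_0$ is a null line $\ell(p)\subset\C^3$, and $\ell$ is not constant on any nonempty open set.

\smallskip\noindent
Wherever (i) holds, the equation $\Theta\cdot\Theta=\e^{2m}g$ gives
\begin{equation}\label{one}
\Theta_0(Y)\cdot\Theta_{2m}(\overline Y)=1 .
\end{equation}

\no{2.2.4} Suppose $\theta$ is of rigid type and is independent of $\e$ at one point $p_0$. Then $\theta$ is integral. Indeed, let $X,X'$ be orthonormal at $p_0$. The matrix $h$ takes the constant basis $\theta(X)$, $\theta(X')$, $\theta(X)\times\theta(X')$ to integral vectors. So $h$ and $h^{-1}$ are integral.

\subsection*{2.3\quad Facts from algebra and analysis}

\no{2.3.1 Fact} \cite{Fu,Sh}\quad Let $\XX\subset\C^n$ be an algebraic set. By a \emph{curve} we mean an irreducible algebraic curve.

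Every nonisolated point of $\XX$ lies on a curve in $\XX$. A polynomial that is constant on each curve in an irreducible component of $\XX$ is constant on that component. If $\XX$ is defined by equations of degree at most two, it has at most $2^n$ isolated points, by B\'ezout's theorem.

The normalization of a curve is a compact Riemann surface with a nonempty finite set of points removed, which we call its \emph{ends}. In a local parameter $\e$ at an end, the coordinates of $\C^n$ become elements of $\K$. These satisfy the equations of $\XX$, and at least one has a pole. A polynomial that has a pole at no end is constant on the curve.

\no{2.3.2 Fact} \cite{Sa,CSW}\quad Fix a triangulated closed oriented surface. The volume of a map $P$ into $E^3$ that is affine on each face is a root of a fixed monic polynomial, whose coefficients are polynomials over $\mathbb Q$ in the squared edge lengths of $P$.

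This is a polynomial identity in the coordinates of the vertices, so it also holds for maps into $\K^3$. Hence $\vol(P)\in\OO$ whenever the squared edge lengths lie in $\OO$.

\no{2.3.3 Fact} (Ne\v cas \cite{Ne})\quad Let $D\subset\R^2$ be a disk, and let $w\in L^2(D)$ have mean $w_D$. Then, with $L^2$ norms,
$$\|w-w_D\|\le C\sup\Big\{\Big|\int_D w\operatorname{div}\phi\Big| : \phi\in C_c^\infty(D,\R^2),\ \|\nabla\phi\|\le1\Big\}.$$
By scaling, $C$ does not depend on $D$.

\no{2.3.4 Fact} (Rad\'o \cite{Ru})\quad A continuous function on a plane domain which is holomorphic away from its zeros is holomorphic.

\no{2.3.5 Fact} If $u$ is continuous and locally in $W^{1,2}$, and $\omega$ is a continuous 1--form with $d\omega$ locally in $L^2$, then
$$d(u\omega)=du\wedge\omega+u\,d\omega .$$
One sees this by mollifying $u$.

\no{2.3.6 Fact} Let $\omega$ be a continuous complex 1--form with $d\omega$ continuous and $\omega\wedge\overline\omega\ne0$ at $p$. Then near $p$ we have $\omega=e^u\,d\zeta$, where $\zeta$ is a $C^1$ complex coordinate and $u$ is continuous and in $W^{1,2}$.

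To see this, take a complex coordinate $x$ with $\omega(p)=dx$. Near $p$, the equation $du\wedge\omega=d\omega$ reads $u_{\bar x}=\mu u_x+\sigma$, with $|\mu|\le1/2$ and $\sigma$ bounded. Cut off $\mu$ and $\sigma$. By \cite[Theorem 1]{AB} the equation has a continuous solution with first derivatives in $L^s$ for some $s>2$. By 2.3.5 the continuous form $e^{-u}\omega$ is closed, and we take $\zeta$ to be a primitive of it.

\section{Modifications of an admissible form}

Throughout this section $\theta$ is admissible. We modify it by elements of $SO(3,\K)$ until it is visibly of rigid or of minimal type.

\subsection*{3.1\quad Conventions for coordinates}

Choose linear coordinates $(a,b,c)$ on $\C^3$ in which the quadratic form is $b^2-ac$, and write $\theta=(\theta^a,\theta^b,\theta^c)$. For $\lambda\in\K\setminus\{0\}$ and $W\in\K$, the maps
\begin{align*}
s(\lambda)(a,b,c)&=(\lambda a,\ b,\ \lambda^{-1}c),\\
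n(W)(a,b,c)&=(a,\ b+Wa,\ c+2Wb+W^2a)
\end{align*}
belong to $SO(3,\K)$, and $n(W)n(W')=n(W+W')$.

\subsection*{3.2\quad Scaling the first component}

Since $g$ has rank two, $\theta^a$ is not zero. After applying some $s(\e^j)$ we may assume that
$$\alpha=\theta^a$$
is integral and that $\alpha_0$ does not vanish identically. We fix a connected component $U$ of the open set where $\alpha_0\neq0$. Then $\alpha_0=0$ on the boundary $\partial U$.

\begin{claim}{3.3 Proposition}
There is a unique Laurent function $W$ on $U$ such that $W=[W]$ and
$$\theta=n(W)\vartheta,\qquad \vartheta=(\alpha,\beta,\gamma),$$
where $\beta$ and $\gamma$ are integral Laurent forms.
\end{claim}

\begin{proof}
At a point of $U$ choose a basis $X,X'$ with $\alpha_0(X)\ne0$, so that $\alpha(X)$ is a unit of $\OO$. The number $\beta(X)=\theta^b(X)-W\alpha(X)$ is integral precisely when
$$W=[\theta^b(X)/\alpha(X)].$$
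Define $W$ by this formula, and put $\vartheta=n(-W)\theta$. Then $g=\beta^2-\alpha\gamma$.

Let $X''=X'-(\alpha(X')/\alpha(X))X$, so that $X,X''$ is a basis over $\OO$ and $\alpha(X'')=0$. Then $\beta(X'')^2=g(X'',X'')\in\OO$. Hence $\beta$ is integral, and so is $\alpha\gamma=\beta^2-g$. Evaluating $\alpha\gamma$ on $(X,X)$ and on $(X,X'')$ shows that $\gamma$ is integral.

The formula for $W$ shows that its coefficients are continuous, and that its pole has order no greater than that of $\theta^b$.
\end{proof}

The lattice $n(W(p))\OO^3$ is a vertex of the tree of $PGL_2(\K)$ \cite{Se}. So $W$ may be thought of as a Gauss map with values in that tree, although we shall not need this language. Replacing $\theta$ by $n(-W(q))\theta$, for a fixed $q\in U$, replaces $W$ by $W-W(q)$ and leaves $\vartheta$ unchanged.

\begin{claim}{3.4 Proposition}
If $p\in U$ and $\alpha_0\wedge\beta_0\ne0$ at $p$, then $W$ is constant near $p$.
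\end{claim}

\begin{proof}
Take coordinates $x,y$ centered at $p$, and let $D$ be the disk of small radius $r$. Fix any $q\in D$ and put $w=W-W(q)$. All polar parts below lie in a fixed finite dimensional space, which we give a Hermitian norm. The constants $C$ are independent of $q$ and $r$. The quantities $\delta$ are independent of $q$ and tend to zero with $r$.

The form $\theta'=n(w)\vartheta$ is admissible, and
$$[\theta']=\big(0,\ [w\alpha],\ [2w\beta+w^2\alpha]\big).$$
We have $d\theta'=\kappa\,n(w)(\vartheta\times\vartheta)$, and $\vartheta\times\vartheta$ is integral. Thus $|d[\theta']|\le C|w|$.

Let $\alpha(p)$ and $\beta(p)$ denote the forms with coefficients frozen at $p$. Since $\alpha$, $\beta$ and $W$ are continuous,
$$\big|[w\alpha]-[w\alpha(p)]\big|\le\delta|w|,\qquad
\big|[2w\beta+w^2\alpha]-[2w\beta(p)]\big|\le\delta|w| .$$
So each of $d[w\alpha(p)]$ and $d[w\beta(p)]$ has the form
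\begin{equation}\label{err}
dE+R,\qquad |E|\le\delta|w|,\quad |R|\le C|w| .
\end{equation}

By hypothesis $\alpha(p),\beta(p)$ is a basis over $\OO$. Write $dx=\lambda\alpha(p)+\mu\beta(p)$ with constants $\lambda,\mu\in\OO$. Then
$$w\,dx=\big[\lambda[w\alpha(p)]+\mu[w\beta(p)]\big].$$
Hence $d(w\,dx)$ also has the form (\ref{err}), and so does $d(w\,dy)$. We apply 2.3.3, using Poincar\'e's inequality on the test function for the term $R$, and obtain
$$\|W-W_D\|=\|w-w_D\|\le C(\delta+r)\,\|W-W(q)\| .$$

Now choose $q$ so that $|W(q)-W_D|^2$ is at most the mean of $|W-W_D|^2$ over $D$. Then $\|W-W(q)\|\le2\|W-W_D\|$. For small $r$ this forces $W=W_D$ on $D$.
\end{proof}

\subsection*{3.5\quad Extracting the leading term}

We may assume that $W$ vanishes at some point of $U$.

Suppose first that $W$ vanishes throughout $U$. Then $\theta$ is integral on $U$, and by continuity on $\overline U$. At a point of $\partial U$ we would have $g=(\theta^b_0)^2$, which has rank at most one. So $\partial U$ is empty, $U=\MM$, and $\theta$ is of rigid type.

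From now on suppose that $W$ does not vanish identically. Then for some $m\geq1$,
$$W=\e^{-m}Z,\qquad Z=z_0+\e z_1+\dots+\e^{m-1}z_{m-1},$$
where $z=z_0$ is not constant on $U$. Define a Laurent form on all of $\MM$ by
$$\Theta=\e^m s(\e^{-m})\theta=(\theta^a,\ \e^m\theta^b,\ \e^{2m}\theta^c).$$
On $U$ it is given by
\begin{equation}\label{Theta}
\Theta=\big(\alpha,\ \ Z\alpha+\e^m\beta,\ \ Z^2\alpha+2\e^mZ\beta+\e^{2m}\gamma\big).
\end{equation}
In particular $\Theta_0=(1,z,z^2)\,\alpha_0$ there.

\begin{claim}{3.6 Proposition}
{\rm(1)} Near each point of $U$ there is a $C^1$ complex coordinate $\zeta$, with $d\zeta$ proportional to $\alpha_0$, in which $z$ is holomorphic and nonconstant.

{\rm(2)} On $U$ we have $\alpha\wedge\beta\equiv0\pmod{\e^m}$.
\end{claim}

\begin{proof}
\textbf{Step 1}\quad Write $\vartheta\times\vartheta=(A,B,B')$, an integral form. The first two components of $d\theta=\kappa\,n(W)(\vartheta\times\vartheta)$ are
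$$d\alpha=\kappa A,\qquad d(\beta+W\alpha)=\kappa(B+WA).$$
Thus $d\alpha$ has continuous coefficients, and $d(W\alpha)-W\,d\alpha=\kappa B-d\beta$ has no polar part. That is,
\begin{equation}\label{Za}
d(Z\alpha)\equiv Z\,d\alpha\pmod{\e^m}.
\end{equation}

\noindent\textbf{Step 2}\quad Suppose $\alpha_0\wedge\beta_0=0$ at a point $p\in U$. Then $\alpha_0$ divides the positive definite form $g=\beta_0^2-\alpha_0\gamma_0$ at $p$, so $\alpha_0\wedge\overline{\alpha_0}\ne0$ there. By 2.3.6, $\alpha_0=e^u\,d\zeta$ near $p$.

The constant term of (\ref{Za}) is $d(z\alpha_0)=z\,d\alpha_0$. Hence by 2.3.5,
$$d(z\,d\zeta)=d(e^{-u}z\alpha_0)=e^{-u}z\,(d\alpha_0-du\wedge\alpha_0)=0 .$$
So $z$ is holomorphic in $\zeta$ on a full neighborhood of $p$.

\medskip\noindent\textbf{Step 3}\quad The set of points near which $z$ is constant is open. It is also closed in $U$. Indeed, at a limit point where $\alpha_0\wedge\beta_0\neq0$ we use 3.4, and at any other limit point we use Step 2 and the identity theorem. As $U$ is connected and $z$ is not constant, the set is empty. By 3.4 again, $\alpha_0\wedge\beta_0=0$ throughout $U$, and Step 2 gives (1).

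\medskip\noindent\textbf{Step 4}\quad We show by induction that each $z_j$ is locally in $W^{1,2}$. This is true of $z_0$. For $0<j<m$, the coefficient of $\e^j$ in (\ref{Za}), together with 2.3.5 and the inductive hypothesis, gives
$$d(z_j\alpha_0)=z_j\,d\alpha_0-\sum_{i<j}dz_i\wedge\alpha_{j-i}.$$
The right side is locally in $L^2$. By 2.3.5 so is $d(z_j\,d\zeta)$, and hence so is $\partial z_j/\partial\bar\zeta$. Elliptic regularity for the Cauchy--Riemann operator completes the induction.

\medskip\noindent\textbf{Step 5}\quad We may now differentiate $\vartheta=n(-W)\theta$ by the product rule:
$$d\vartheta=\kappa\,\vartheta\times\vartheta-dW\wedge(0,\ \alpha,\ 2\beta).$$
Neither $d\vartheta$ nor $\vartheta\times\vartheta$ has a polar part. So almost everywhere
$$dZ\wedge\alpha\equiv dZ\wedge\beta\equiv0\pmod{\e^m}.$$
By (1), $dz\ne0$ almost everywhere. Where $dz\neq0$, the covector $dZ$ is part of a basis over $\OO$, so $\alpha$ and $\beta$ are both multiples of $dZ$ modulo $\e^m$. Thus (2) holds almost everywhere, and by continuity it holds everywhere.
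\end{proof}

\begin{claim}{3.7 Corollary}
$U$ has an orientation for which $\Theta$ satisfies {\rm 2.2.3(i)} and {\rm(ii)} on $U$.
\end{claim}

\begin{proof}
At a point of $U$, 3.6(2) lets us write $\beta=\lambda\alpha+\e^m\beta'$ with $\lambda$ and $\beta'$ integral. Then
$$g=\beta^2-\alpha\gamma=\alpha\eta+\e^{2m}\beta'^2,\qquad
\eta=\lambda^2\alpha+2\e^m\lambda\beta'-\gamma .$$
In particular $g=\alpha_0\eta_0$. So the kernel of $\alpha_0$ is a null line, and we orient $U$ by requiring $\alpha_0(\overline Y)=0$.

Since $g(Y,\overline Y)=1$, we have $\eta_0(\overline Y)\neq0$. Since $g(\overline Y,\overline Y)=0$, it follows that
$$\alpha(\overline Y)\equiv0\pmod{\e^{2m}},\qquad \beta(\overline Y)\equiv0\pmod{\e^{m}} .$$
Now (\ref{Theta}) gives (i). The line $\ell$ is spanned by $(1,z,z^2)$, so 3.6(1) gives (ii).
\end{proof}

\begin{claim}{3.8 Theorem}
Every admissible form on a connected surface is of rigid type or of minimal type.
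\end{claim}

\begin{proof}
By 3.5 and 3.7, it remains to pass from $U$ to $\MM$ in the case where $W$ does not vanish identically. Let $q\in\partial U$.

Equation (\ref{one}) holds on $U$, and $\Theta_{2m}$ is continuous on $\MM$. Therefore $\Theta_0\ne0$ at $q$. On $\partial U$ the first component $\alpha_0$ of $\Theta_0$ vanishes. So does the second, because $\Theta_0\cdot\Theta_0=0$ on $\overline U$. Hence the third component $\omega$ is nonzero at $q$. By continuity $\omega$ annihilates a null line at $q$, so $\omega\wedge\overline\omega\ne0$ there. Also $d\omega$ is continuous, since $\omega$ is a coefficient of an admissible form. By 2.3.6, $\omega=e^u\,d\zeta$ on a disk $D$ about $q$.

On $D\cap U$ we have $\omega=z^2\alpha_0$. Thus $z\ne0$ there, and by 3.6(1) $z$ is holomorphic in $\zeta$. The function $1/z$ is the ratio of the second component of $\Theta_0$ to the third, so it tends to zero at every point of $D\cap\partial U$. Extend it by zero to $D\setminus U$. By 2.3.4 the extension is holomorphic on $D$. It does not vanish identically, so its zero set $D\setminus U$ is discrete.

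Consequently $\overline U$ is open, and so $\overline U=\MM$. The kernel of $\omega$ extends the orientation across each point of $\partial U$. Properties (i) and (ii) extend to these points by continuity.
\end{proof}

\section{Rigidity and constancy of the volume}

In 4.1 and 4.2, $V$ is a real vector space of $C^1$ functions on $\MM$, of finite dimension $N$, and $p_0$ is a point of $\MM$.

\subsection*{4.1\quad The Euclidean case}

Fix a linear isometric map $L\colon T_{p_0}\MM\to\R^3$, and let
$$\XX=\{\theta\in dV\otimes\C^3:\ \theta\cdot\theta=g,\ \ \theta(p_0)=L\}.$$
This set is defined by equations of degree at most two in a space of dimension at most $3N$. If $f$ is an isometric immersion with coordinates in $V$, a unique rotation takes $df$ to a real point of $\XX$. Noncongruent immersions give different points.

\emph{We assert that if a real point $df$ of $\XX$ is not isolated, then $f$ is minimal.}

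For $\phi\in C_c^\infty(\MM)$ put
$$A_\phi(\theta)=\int_\MM\langle d\phi,\theta\rangle_g\,dA\ \in\C^3 .$$
For a smooth immersion this is $-2\int\phi H\mathbf n\,dA$. Take a curve in $\XX$ through $df$. At any end of it we obtain an admissible form $\theta$, with $\kappa=0$, which is not integral. By 2.2.4 and 3.8, $\theta$ is of minimal type.

Use $h$, $m$ and the orientation given by 2.2.3, and let $\theta^{0,1}$ be the part of $\theta$ that annihilates $Y$. The Hodge star satisfies $*\theta=-i\theta+2i\theta^{0,1}$, and $\theta$ is closed. Therefore
$$hA_\phi(\theta)=\int_\MM d\phi\wedge *h\theta=2i\int_\MM d\phi\wedge h\theta^{0,1}\equiv0\pmod{\e^m}.$$
So the polynomial $A_\phi\cdot A_\phi$ vanishes at every end, and hence on the whole curve. At the real point $df$ this says that $A_\phi(df)=0$. Since $\phi$ is arbitrary, $*df$ is closed, for either local orientation.

Locally, then, $*df=df^*$ with $f^*$ of class $C^1$. The map $\Gamma=f+if^*$ has nowhere vanishing differential of type $(1,0)$. Near any point one of its components is a complex coordinate, and the others are holomorphic functions of that coordinate. Finally $\Gamma'\cdot\Gamma'=0$, because $g(Y,Y)=0$. This proves the assertion.

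\subsection*{4.2\quad The spherical and hyperbolic cases}

Identify the complexification of $\R^4$ or $\R^{3,1}$ with the space $M_2(\C)$ of $2\times2$ matrices, in such a way that the quadric becomes $\det=1$ and a chosen point of it becomes the identity $I$. The induced metric is then $\pm\det(df)$, with the minus sign for $H^3$. Fix a linear isometric map $L$ of $T_{p_0}\MM$ into the real tangent space at $I$, and let
$$\XX=\{f\in V\otimes M_2(\C):\ \det f=1,\ \ \pm\det(df)=g,\ \ f(p_0)=I,\ \ df(p_0)=L\}.$$
Ambient isometries are linear, so every isometric immersion with coordinates in $V$ is congruent to a point of $\XX$.

\emph{We assert that $\XX$ is finite.}

If not, an end of a curve in $\XX$ gives a Laurent function $f$ with a pole. Put
$$\theta=f^{-1}df,\qquad \theta'=df\,f^{-1}.$$
Identify the traceless matrices, with the quadratic form $\pm\det$, with $\C^3$. The commutator is a constant multiple of the cross product. So $\theta$ and $\theta'$ are admissible, by the Maurer--Cartan equations. The null vectors are the nilpotent matrices, and every element of $SO(3,\K)$ is conjugation by an element of $GL_2(\K)$.

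\no{Step 1} Neither form is of rigid type. If $\theta$ were, it would be integral by 2.2.4. The leading coefficient $F$ of the pole of $f$ would then satisfy $dF=F\theta_0$ and $F(p_0)=0$. Integrating this linear equation along paths gives $F=0$, which is absurd. The same argument applies to $\theta'$. By 3.8 both forms are of minimal type, say of orders $m$ and $m'$.

\no{Step 2} Replacing $f$ by $AfB$, with $A,B\in GL_2(\K)$, replaces $\theta$ by $B^{-1}\theta B$ and $\theta'$ by $A\theta'A^{-1}$. So we may assume that 2.2.3 holds for both forms with $h=1$. After multiplying $f$ by a scalar, we may also assume that $f$ is integral and that $f_0$ does not vanish identically. Now $\det f$ is a nonzero constant in $\OO$; let $k$ be its order of vanishing.

The coefficient of $\e^{-m}$ in $df=f\theta$ gives
\begin{equation}\label{ker}
f_0\Theta_0=0 .
\end{equation}
So $f_0$ is singular, and $k\ge1$. Where $f_0\ne0$, its kernel is the range of the nilpotent matrix $\Theta_0(Y)$, and this range determines $\ell$.

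\no{Step 3} The orientations belonging to $\theta$ and $\theta'$ agree. Indeed, $df=f\theta=\theta'f$ shows that $df_0$ has type $(1,0)$ for both. If they were opposite, $f_0$ would be a nonzero constant. Then $\ell$ would be constant by (\ref{ker}), contrary to 2.2.3(ii).

\no{Step 4} Work at a point where $f_0\neq0$. We have $\theta(\overline Y)=\e^m\xi+\cdots$, and $\xi\cdot\Theta_0(Y)=1$ by (\ref{one}). A traceless matrix that preserves the range of a nonzero nilpotent matrix is orthogonal to that matrix. Hence $\xi$ does not preserve $\ker f_0$. This line is the range of the adjugate $\adj f_0$, so $f_0\,\xi\adj f_0\ne0$. Therefore
$$\theta'(\overline Y)=\frac{f\,\theta(\overline Y)\adj f}{\det f}$$
has order exactly $m-k$ in $\e$. By 2.2.3(i) its order is at least $m'$. Thus $m'<m$.

Replacing $f$ by $\adj f$ interchanges $\theta$ and $-\theta'$, so the same argument gives $m<m'$. This contradiction proves the assertion.

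\subsection*{4.3\quad The creased case}

Let $\MM$ be as in 2.1.5, with a continuous Riemannian metric $g$ on each closed face. Let $V$ be a finite dimensional space of continuous functions that are $C^1$ on each closed face, and put
$$\XX=\{f\in V\otimes\C^3:\ df\cdot df=g\text{ on each face}\}.$$
Let $f$ be the Laurent function obtained at an end of a curve in $\XX$. By 3.8, $df$ is of rigid or of minimal type on the interior of each face $\sigma$, with a matrix $h_\sigma$ as in 2.2.3.

\emph{We assert that either every face is of rigid type and $\vol(f)\in\OO$, or else $\vol(f)\in\e\OO$.}

\no{First case} Suppose every face is of rigid type. For points $p,q$ of a closed face $\sigma$, the vector $h_\sigma(f(p)-f(q))$ is integral. Hence
\begin{equation}\label{dist}
(f(p)-f(q))\cdot(f(p)-f(q))\in\OO .
\end{equation}
Let $P$ agree with $f$ at the vertices and be affine on each face. By (\ref{dist}) and 2.3.2, $\vol(P)\in\OO$. With $F_s=(1-s)P+sf$, we have by 2.1.5
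$$\vol(f)-\vol(P)=\int_0^1\!\!\int_\MM (f-P)\cdot(dF_s\times dF_s)\,ds .$$
On a face $\sigma$, both $h_\sigma(f-P)$ and $h_\sigma\,dF_s$ are integral. The integrand is invariant under $h_\sigma$, so it is integral too. Thus $\vol(f)\in\OO$.

\no{Second case} Suppose some face $\sigma$ is of minimal type, of order $m$. We may assume $h_\sigma=1$. By continuity 2.2.3(i) and (\ref{one}) hold on the closed face. So $\ell$ extends continuously to the edges, and $\Theta_0(\tau)\ne0$ for each nonzero vector $\tau$ tangent to an edge.

The line $\ell$ is not constant on any arc of an edge. To see this, write $\Theta_0=dF_0$. Near an interior point of the arc, some component $\zeta$ of $F_0$ extends across the arc to a $C^1$ complex coordinate. The vector $dF_0/d\zeta$ spans $\ell$ and has one component equal to $1$. It is holomorphic inside the face and continuous up to the arc. If it were constant on the arc, we could extend it by that constant to the other side. By 2.3.4 it would then be constant near the arc, contrary to 2.2.3(ii).

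Now let $\sigma'$ share an edge with $\sigma$, and put $h=h_{\sigma'}$. Along the edge, $df(\tau)$ is the same from both sides. Suppose $h$ has a pole of order $k\geq1$. In orthonormal coordinates $h^Th=hh^T=1$, so the leading coefficient of $h$ has the form $\mu\nu^T$, with $\mu$ and $\nu$ nonzero null vectors. The only null line orthogonal to $\nu$ is $\C\nu$. So on an arc of the edge where $\ell\neq\C\nu$, the vector $h\,df(\tau)$ has a pole of order $m+k$ with leading coefficient in $\C\mu$. Then $\sigma'$ is of minimal type and its line is constant on this arc. This contradicts the preceding paragraph.

Hence $h$ and $h^{-1}$ are integral, and $h\,df(\tau)$ has a pole of order exactly $m$. So $\sigma'$ is of minimal type of order $m$, and we may take $h_{\sigma'}=1$. Since $\MM$ is connected, the same is true of every face.

After subtracting a constant from $f$, we can therefore write
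$$\e^mf=F+\e^{2m}F',$$
where $F$ is a polynomial in $\e$ of degree less than $2m$ and $F'$ is integral. On each face, with the orientation given by 2.2.3, we have $dF(\overline Y)=0$. So $dF\times dF=0$, and $T(\,\cdot\,,F,F)=0$ by 2.1.5. Consequently
$$\e^{3m}\vol(f)=3\e^{4m}\,T(F,F',F')+\e^{6m}\vol(F').$$
Thus $\vol(f)\in\e^m\OO$, and the assertion is proved.

\begin{claim}{4.4 Main Theorem}
Let $\MM$ be a connected surface with a continuous Riemannian metric, and let $V$ be an $N$--dimensional real vector space of $C^1$ functions on $\MM$.

\smallskip
{\rm(1)}\quad Up to congruence, there are at most $8^N$ nonminimal isometric immersions $\MM\to E^3$ with coordinates in $V$. If $\MM$ is closed, there are at most $8^N$ in all, and every bending of finite rank is trivial.

\smallskip
{\rm(2)}\quad If $f_t$ is a nontrivial bending of finite rank in $E^3$, then every $f_t$ is minimal. On the universal cover, each $f_t$ is congruent to an associate of $f_0$.

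\smallskip
{\rm(3)}\quad Up to congruence, there are at most $16^N$ isometric immersions $\MM\to S^3$ with coordinates in $V$, and the same holds for $H^3$. In these spaces every bending of finite rank is trivial, whether or not $\MM$ is closed.

\smallskip
{\rm(4)}\quad Along a bending of finite rank of creased immersions of a closed oriented surface in $E^3$, the enclosed volume is constant. If this volume is not zero, as is the case for embeddings, then each face moves rigidly. Two adjacent faces can then move relative to one another only if their common edge is straight.
\end{claim}

\begin{proof}
By 4.1, noncongruent nonminimal immersions give distinct isolated points of $\XX$. By 2.3.1 there are at most $2^{3N}$ such points.

A nontrivial bending of finite rank gives a nonconstant continuous path of real points in the corresponding set $\XX$. No point of such a path is isolated, so every $f_t$ is minimal. Schwarz's theorem (2.1.4) now gives (2). A closed surface has no minimal immersion in $E^3$, by the maximum principle, and this completes (1).

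The bound in (3) follows from 4.2 and 2.3.1. Along a bending of finite rank, the ambient distance from $f_t(p)$ to $f_t(q)$ is then a continuous function of $t$ with finitely many values. So it is constant, and the bending is trivial.

For (4), use the set $\XX$ of 4.3. The polynomial $\vol$ has no pole at any end of any curve in $\XX$. By 2.3.1 it is constant on each of the finitely many irreducible components, and hence along the bending.

On a component where $\vol\neq0$, every end of every curve falls under the first case of 4.3. By (\ref{dist}), the squared distance between the images of two given points of a face is constant on that component. Along a bending with nonzero volume, this distance therefore takes finitely many values, and so is constant. Thus each face moves by a continuous family of rigid motions, starting from the identity. The motions of two adjacent faces agree on their common edge, so they coincide unless that edge lies in a line.
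\end{proof}

\begin{claim}{4.5 Corollary}
Let $\MM$ be closed, and let $\mathcal V$ be a space of $C^1$ functions on $\MM$ with a countable basis. Examples are the trigonometric polynomials on a torus, and the restrictions to a surface $\MM\subset\R^n$ of polynomials of all degrees. Each metric on $\MM$ has at most countably many noncongruent isometric immersions in $E^3$ with coordinates in $\mathcal V$, and every bending through such immersions is trivial.
\end{claim}

\begin{proof}
Exhaust $\mathcal V$ by finite dimensional subspaces and apply 4.4(1). Along a bending, $|f_t(p)-f_t(q)|$ is then a continuous function of $t$ with countably many values, and so it is constant.
\end{proof}

\no{Remarks} The hypothesis on the volume in the second part of 4.4(4) is needed. The double of a triangle on a nonplanar minimal surface encloses volume zero, and it bends through the associated family.

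The results are also special to low codimension. If $f$ and $f'$ are isometric immersions of the same surface in $E^3$, then $(\cos t\,f,\ \sin t\,f')$ is a bending of finite rank in $E^6$, and it is nontrivial unless $f$ and $f'$ are congruent.

\end{document}
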